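\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remi}[thm]{Reminder}
\newtheorem{nota}[thm]{Notation}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rad}{rad}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MS}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
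\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[The Quasi-Diagonal Criterion]{A Short Proof of the Quasi-Diagonal Criterion for Boundedness of Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d\in\N$, and consider the cohomology tables of all finitely generated graded modules of dimension at most $d$ over Noetherian homogeneous rings with Artinian base ring. Brodmann, Jahangiri and Linh proved that a set $\MS\subseteq\{0,\dots,d-1\}\times\Z$ contains places $(0,n_0),\dots,(d-1,n_{d-1})$ with $n_0>\dots>n_{d-1}$ if and only if every choice of upper bounds for the entries on $\MS$ leaves finitely many tables.

We give a short self-contained proof. Finiteness is deduced from Dickson's Lemma and the Koszul complex, with no use of deficiency modules or induction on hyperplane sections. The converse comes from a greedy choice of line bundles on products of projective lines.
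\end{abstract}

\maketitle

\section{Introduction}

This paper returns to a question answered by Brodmann, Jahangiri and Linh in \cite{BJL}: \emph{which entries of a cohomology table must be bounded in order that only finitely many tables remain?}

The subject goes back to Mumford \cite{Mu} and Kleiman, and much of the work on it consists of explicit estimates (see \cite{BJL0}, \cite{BL}, \cite{BMM}, \cite{HH}). Our aim is to show that the finiteness question has a much shorter answer if one does not ask for such estimates.

Fix $d\in\N$. As in \cite{BJL}, we write $(R,M)\in\D^d$ if $R$ is a Noetherian homogeneous ring, $R_0$ is Artinian, and $M$ is a finitely generated graded $R$-module of dimension at most $d$. The \emph{cohomology table} $d_M$ has the entries
\[ d^i_M(n):=\operatorname{length}_{R_0}D^i_{R_+}(M)_n=\operatorname{length}_{R_0}H^i(\Proj(R),\widetilde M(n)), \]
where $i\in\N_0$ and $n\in\Z$. A class is \emph{of finite cohomology} if its members have only finitely many tables. A set $\MS\subseteq\{0,\dots,d-1\}\times\Z$ \emph{bounds cohomology} in $\C\subseteq\D^d$ if, however the numbers $h^{(i,n)}\in\N_0$ are chosen, the conditions $d^i_M(n)\le h^{(i,n)}$ for $(i,n)\in\MS$ define a subclass of $\C$ of finite cohomology. A \emph{quasi-diagonal} is a set $\{(0,n_0),\dots,(d-1,n_{d-1})\}$ with $n_0>\dots>n_{d-1}$. We prove the main result of \cite{BJL}, which is Theorem 4.9 and Corollary 4.10 there, in the following form (see Theorem \ref{main}):

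\begin{quote}\itshape
Let $\C\subseteq\D^d$ contain all finitely generated graded modules over some polynomial ring in $d$ variables over a field. Then the sets which bound cohomology in $\C$ are precisely those which contain a quasi-diagonal.
\end{quote}

The proof of sufficiency in \cite{BJL} passes by hyperplane sections from a quasi-diagonal to a diagonal and then quotes \cite[Theorem 5.4]{BJL0}, where the main difficulty lies. That theorem extends a result of Brodmann and Lashgari \cite{BL} from fields to Artinian rings. It rests on a bound for the regularity of all deficiency modules \cite[Theorem 3.6]{BJL0}, obtained by a double induction which uses filter-regular elements, the depth of canonical modules and estimates from \cite{BMM}. The lecture notes \cite{Br} are also built on deficiency modules. Over a field, Erman, Sam and Snowden \cite{ESS} have a related finiteness theorem, uniform in the ambient dimension, which they prove with Tate resolutions and parameter spaces.

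We use instead one elementary fact, which follows directly from Dickson's Lemma (see Lemma \ref{linear}):

\begin{quote}\itshape
In a fixed number of variables, the kernels and cokernels of linear maps $U[x]\to V[x]$, with $U$ and $V$ of bounded length, have only finitely many Hilbert functions.
\end{quote}

This fact controls both ends of the table. At the right end, the Koszul complex shows that once the rows above the $i$-th vanish, the $i$-th row is the Hilbert function of such a cokernel. This gives a uniform vanishing bound, and for $i=0$ a linear presentation of the sheaf (see Proposition \ref{right}). At the left end, the top row is the Hilbert function of the kernel of the transposed presentation, and the other rows follow by passing to syzygies (see Theorem \ref{finite}).

Necessity is proved in \cite{BJL} by induction on $d$, using Segre products and the realization of minimal cohomological patterns from \cite{BH}. We keep the K\"unneth formula and the idea of letting a twist tend to infinity. A single greedy construction with the supernatural sheaves of Eisenbud and Schreyer \cite{ES} then treats all sets $\MS$ at once (see Proposition \ref{necessary}).

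The method does not give the explicit bounds of \cite{BJL0}, nor the bound on the rank of the examples in \cite[Lemma 4.6]{BJL}. Neither is part of the criterion. Only textbook results are used without proof, and the origins of the individual arguments are recorded in Remark \ref{credit}.

\section{Preliminaries}

In this section we collect the standard facts we need and move the problem to projective space.

\begin{nota}
Fix an integer $m\ge1$. The letter $A$ denotes an Artinian ring, which is allowed to vary, and $\ell$ denotes length over $A$. We put $A[x]:=A[x_0,\dots,x_m]$, and $V[x]:=V\otimes_AA[x]$ for an $A$-module $V$. The Hilbert function of a graded $A[x]$-module $W$ is $n\mapsto\ell(W_n)$.

Let $\cS^m$ be the class of all coherent sheaves $\cF$ on the spaces $\PP^m_A$, for all $A$. The table $h_\cF$ of such a sheaf has the entries $h^i_\cF(n):=\ell(H^i(\cF(n)))$. \hfill$\bullet$
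\end{nota}

\begin{remi}\label{standard}
(See \cite[II.5 and III.5]{Ha}.) (A) Let $\cF\in\cS^m$. The numbers $h^i_\cF(n)$ are finite. They vanish for $i>m$, so that $H^m$ is right exact. By Serre's theorem they also vanish for $i>0$ and $n\gg0$. The sheaf associated to $\bigoplus_{n\ge0}H^0(\cF(n))$ is $\cF$.

\smallskip\noindent
(B) Let $V$ be a finitely generated $A$-module. The standard \v Cech complex of $\cO(n)$ has free terms and free cohomology over $A$, so $H^i(V\otimes\cO(n))=V\otimes_AH^i(\cO(n))$. Hence the table of $V\otimes\cO$ depends only on $\ell(V)$, and
\[ H^i(V\otimes\cO(n))=0\quad\text{for } i<m \text{ and } n<0. \]

\noindent
(C) Let $(\bullet)^\vee:=\Hom_A(\bullet,E)$, where $E$ is the injective hull of $A/\rad(A)$. This functor is exact and preserves length. As $H^m(\cO(-n-m-1))=\Hom_A(A[x]_n,A)$, we have
\[ H^m(V\otimes\cO(-n-m-1))^\vee\cong V^\vee[x]_n\quad\text{for all } n\in\Z. \]
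These isomorphisms are natural in $V$, and under them the dual of multiplication by $x_j$ is multiplication by $x_j$. \hfill$\bullet$
\end{remi}

\begin{remi}
\emph{(Dickson's Lemma)} Every subset of $\N_0^{m+1}$ has only finitely many minimal elements for the componentwise order. Equivalently, monomial ideals are finitely generated. \hfill$\bullet$
\end{remi}

\begin{lem}\label{reduction}
For each $(R,M)\in\D^d$ there is a sheaf $\cF\in\cS^d$ with $h_\cF=d_M$ and $h^d_\cF\equiv0$.
\end{lem}

\begin{proof}
The ring $R_0$ is a finite product of local rings, and on both sides tables add over the factors of the base ring. So we may assume that $(R_0,\mm_0)$ is local and $M\neq 0$. The flat extension $R_0\to A:=R_0[t]_{\mm_0R_0[t]}$ preserves lengths and $\dim(M)$, and commutes with cohomology. So we may assume that $R_0=A$ has infinite residue field.

Put $R':=R/\Ann(M)$. Noether normalization for $R'/\mm_0R'$ and the nilpotence of $\mm_0$ give linear forms $y_1,\dots,y_d$ such that $R'$ is finite over $A[y_1,\dots,y_d]$. The morphism $(0:y_1:\dots:y_d)\colon\Proj(R')\to\PP^d_A$ is finite, pulls $\cO(1)$ back to $\cO(1)$, and factors through $\PP^{d-1}_A$. Take for $\cF$ the direct image of $\widetilde M$.
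\end{proof}

\section{Linear Presentations}

We keep the notation of Section 2.

\begin{defin}
A \emph{linear map of size $\le b$} is an $A[x]$-homomorphism
\[ \varphi=\sum_{j=0}^m f_j\otimes x_j\colon U[x]\longrightarrow V[x],\qquad f_j\in\Hom_A(U,V), \]
where $A$ is any Artinian ring and $U,V$ are $A$-modules of length at most $b$. We grade $\ker\varphi$ as a submodule of $U[x]$, and $\im\varphi$ and $\coker\varphi$ as a submodule and a quotient of $V[x]$. The \emph{transpose} $\varphi^\vee:=\sum_j f_j^\vee\otimes x_j\colon V^\vee[x]\to U^\vee[x]$ is again a linear map of size $\le b$. \hfill$\bullet$
\end{defin}

\begin{lem}\label{linear}
Let $b\in\N_0$. As $\varphi$ runs through all linear maps of size $\le b$, the modules $\ker\varphi$ and $\coker\varphi$ have only finitely many Hilbert functions.
\end{lem}

\begin{proof}
Let $L\subseteq V[x]$ be a graded submodule, where $\ell(V)\le b$, and let $\alpha\in\N_0^{m+1}$. Consider the elements of $L_{|\alpha|}$ which involve no monomial lexicographically greater than $x^\alpha$. Their coefficients at $x^\alpha$ form a submodule of $V$, whose length we call $\lambda_L(\alpha)$. Multiplication by monomials shows that $\lambda_L\colon\N_0^{m+1}\to\{0,\dots,b\}$ is non-decreasing for the componentwise order. Filtering $L_n$ by leading monomials gives $\ell(L_n)=\sum_{|\alpha|=n}\lambda_L(\alpha)$.

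Suppose that $\varphi_1,\varphi_2,\dots$ are linear maps of size $\le b$ whose kernels have pairwise distinct Hilbert functions. Put $\kappa_k:=\lambda_{\ker\varphi_k}$ and $\mu_k:=\lambda_{\im\varphi_k}$. By a diagonal argument we may pass to a subsequence along which $\ell(U)$ is a constant $u$, and $\kappa_k$ and $\mu_k$ converge pointwise to functions $\kappa$ and $\mu$. Additivity of length gives
\begin{equation}\label{rank}
\sum_{|\alpha|=n}\kappa_k(\alpha)+\sum_{|\alpha|=n+1}\mu_k(\alpha)=u\binom{n+m}{m}\quad\text{for all } n\ge0.
\end{equation}
The sums are finite, so $\kappa$ and $\mu$ satisfy the same equations.

By Dickson's Lemma, each of the sets $\{\alpha\mid\kappa(\alpha)\ge c\}$, for $c=1,\dots,b$, has finitely many minimal elements. For $k\gg0$ the function $\kappa_k$ agrees with $\kappa$ at all of these. Since $\kappa_k$ is non-decreasing, it follows that $\kappa_k\ge\kappa$ everywhere. In the same way $\mu_k\ge\mu$ everywhere for $k\gg0$. Now \eqref{rank} forces $\kappa_k=\kappa$ for all $k\gg0$, a contradiction.

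Finally, the Hilbert function of $\coker\varphi$ is determined by that of $\ker\varphi$ together with $\ell(U)$ and $\ell(V)$.
\end{proof}

The linear maps to which we apply this lemma come from the Koszul complex.

\begin{lem}\label{koszul}
Let $\cF\in\cS^m$ and $0\le i\le m$.
\begin{enumerate}
\item[\rm(a)] For all $n\in\Z$,
\[ h^i_\cF(n)\le\sum_{j=0}^{m-i}\binom{m+1}{j+1}h^{i+j}_\cF(n-j-1). \]
\item[\rm(b)] Let $r\in\Z$ be such that $h^q_\cF(n)=0$ for all $q>i$ and $n\ge r-m$. Then $W:=\bigoplus_{n\ge0}H^i(\cF(r+n))$ is the cokernel of a linear map of size $\le(m+1)h^i_\cF(r)$.
\end{enumerate}
\end{lem}

\begin{proof}
The Koszul complex of $x_0,\dots,x_m$ on $\PP^m_A$ is locally split exact. Tensoring it with $\cF(n)$ therefore gives exact sequences
\begin{equation}\label{pieces}
0\longrightarrow\cZ_{j+1}\longrightarrow\cK_{j+1}\longrightarrow\cZ_j\longrightarrow0\qquad(0\le j\le m),
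\end{equation}
with $\cK_j=\cF(n-j)^{\oplus\binom{m+1}{j}}$, $\cZ_0=\cF(n)$ and $\cZ_{m+1}=0$.

(a) Add the inequalities
\[ \ell(H^{i+j}(\cZ_j))\le\ell(H^{i+j}(\cK_{j+1}))+\ell(H^{i+j+1}(\cZ_{j+1})) \]
for $j=0,\dots,m-i$, and use $H^{m+1}=0$.

(b) Let $n>r$. Then $H^q(\cK_j)=0$ for all $q>i$ and all $j$. By \eqref{pieces} and descending induction on $j$, the same holds for $H^q(\cZ_j)$. So all maps $H^i(\cK_{j+1})\to H^i(\cZ_j)$ are onto, and
\[ H^i(\cK_2)\longrightarrow H^i(\cK_1)\longrightarrow H^i(\cF(n))\longrightarrow0 \]
is exact. In terms of Koszul homology, $H_0(x;W)$ vanishes in degrees $\ge1$ and $H_1(x;W)$ vanishes in degrees $\ge2$.

Put $V:=W_0$. By the first vanishing, the natural map $V[x]\to W$ is onto. Its kernel $L$ satisfies $L_0=0$, and there is an exact sequence
\[ H_1(x;W)\longrightarrow L/(x)L\longrightarrow V[x]/(x)V[x]=V. \]
By the second vanishing, $L$ is generated by $U:=L_1\subseteq V^{\oplus(m+1)}$. Hence $W$ is the cokernel of the induced linear map $U[x]\to V[x]$.
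\end{proof}

\begin{rem}\label{credit}
(A) Over a field, Lemma \ref{linear} is a known consequence of degree bounds for Gr\"obner bases. For explicit regularity bounds in terms of a presentation over an Artinian base, see \cite{BG}. The proof above is in the spirit of Maclagan's finiteness arguments for monomial ideals \cite{Ma}. Playing a module against its syzygies, so that a one-sided chain condition yields finiteness, is a device found in Piontkovski \cite[Section 2]{Pi}. Lengths over an Artinian base are counted along a monomial order in \cite{Bl}.

\smallskip\noindent
(B) Lemma \ref{koszul} adapts the usual Koszul proof of the basic properties of regularity (cf.\ \cite[Section 1.8]{La}). For $i=0$, part (b) is the familiar linearity of high truncations (cf.\ \cite{EG}). We shall use it for $i>0$ as well, in place of Mumford's hyperplane argument \cite{Mu}. The passage to syzygies in the next section is Serre's descending induction (cf.\ \cite[III.5.2]{Ha}), carried out with sheaves $V\otimes\cO$ as in Quillen's resolution \cite[\S8]{Qu}. \hfill$\bullet$
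\end{rem}

\section{From Boundedness to Finiteness}

We now show that bounds on the individual entries far to the right leave only finitely many tables.

\begin{defin}
A class $\C\subseteq\cS^m$ is \emph{right bounded} if there is an integer $s$ such that $\{h^i_\cF(n)\mid\cF\in\C\}$ is finite for each $i$ and each $n\ge s$. \hfill$\bullet$
\end{defin}

\begin{prop}\label{right}
Let $\C\subseteq\cS^m$ be right bounded. Then there are integers $r$ and $b$ such that, for every $\cF\in\C$,
\begin{enumerate}
\item[\rm(a)] $h^i_\cF(n)=0$ for all $i>0$ and $n\ge r$;
\item[\rm(b)] $\bigoplus_{n\ge0}H^0(\cF(r+n))$ is the cokernel of a linear map of size $\le b$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $s$ be as in the definition. For $i=m,\dots,0$ we find $r_i\ge s$ such that
\[ h^q_\cF(n)=0\quad\text{for all }\cF\in\C,\ q>i\text{ and } n\ge r_i-m. \]
Start with $r_m:=s$, and suppose that $r_i$ has been found. The numbers $h^i_\cF(r_i)$ are bounded on $\C$. So, by Lemma \ref{koszul}(b), the modules $\bigoplus_{n\ge0}H^i(\cF(r_i+n))$ are cokernels of linear maps of bounded size. If $i=0$, we are done with $r:=r_0$.

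If $i>0$, these modules have finitely many Hilbert functions by Lemma \ref{linear}, and each of these functions is eventually zero by Serre's theorem. So they all vanish from a common degree on, and any large enough $r_{i-1}\ge r_i$ will do.
\end{proof}

\begin{thm}\label{finite}
Every right bounded class $\C\subseteq\cS^m$ is of finite cohomology.
\end{thm}

\begin{proof}
We show by descending induction on $i\le m$, for all right bounded classes $\C$ at once, that the set of functions $\{h^i_\cF\mid\cF\in\C\}$ is finite.

After twisting all members of $\C$ by the same integer, we may assume that $r=0$ in Proposition \ref{right}. By that proposition and Lemma \ref{linear}, the functions $h^i_\cF$ have only finitely many restrictions to $\N_0$. It remains to treat negative arguments. Sheafifying Proposition \ref{right}(b), we get for each $\cF\in\C$ an exact sequence
\[ U\otimes\cO(-1)\stackrel{\varphi}{\longrightarrow}V\otimes\cO\longrightarrow\cF\longrightarrow0 \]
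induced by a linear map $\varphi$ of size $\le b$.

Let $i=m$. Twist this sequence by $-n-m-1$, apply the right exact functor $H^m$ and dualize. By Reminder \ref{standard}(C),
\[ h^m_\cF(-n-m-1)=\ell\big((\ker\varphi^\vee)_n\big)\quad\text{for all } n\in\Z. \]
So Lemma \ref{linear} gives the claim.

Let $i<m$. Put $\cE:=V\otimes\cO$ and $\cG:=\ker(\cE\to\cF)$. Only finitely many tables $h_\cE$ occur, and $h^q_\cG\le h^{q-1}_\cF+h^q_\cE$ for all $q$, where $h^{-1}_\cF:=0$. So the sheaves $\cG$ again form a right bounded class. For $n<0$, the long exact cohomology sequence and Reminder \ref{standard}(B) give
\[ h^i_\cF(n)=\begin{cases} h^{i+1}_\cG(n)&\text{if } i<m-1,\\[2pt] h^m_\cG(n)-h^m_\cE(n)+h^m_\cF(n)&\text{if } i=m-1.\end{cases} \]
By induction, only finitely many functions occur on the right.
\end{proof}

\section{Quasi-Diagonals}

We first prove that a quasi-diagonal suffices.

\begin{prop}\label{sufficient}
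If $\MS\subseteq\{0,\dots,d-1\}\times\Z$ contains a quasi-diagonal, then $\MS$ bounds cohomology in every class $\C\subseteq\D^d$.
\end{prop}

\begin{proof}
Let $\{(i,n_i)\mid 0\le i<d\}\subseteq\MS$ be a quasi-diagonal, and put $m:=d$ and $n_d:=n_{d-1}-1$. By Lemma \ref{reduction} and Theorem \ref{finite}, it is enough to show that a class of sheaves $\cF\in\cS^d$ on which $h^0_\cF(n_0),\dots,h^d_\cF(n_d)$ are bounded is right bounded.

We prove by induction on $n\ge n_d$ that $h^i_\cF(n)$ is bounded on such a class for every $i\le d$ with $n_i\le n$. If $n=n_i$, this is the hypothesis. If $n>n_i$, then
\[ n_{i+j}\le n_i-j\le n-j-1<n\quad\text{for } 0\le j\le d-i. \]
So, by induction, every term on the right of Lemma \ref{koszul}(a) is bounded. Thus the class is right bounded, with $s=n_0$.
\end{proof}

For the converse we need modules whose tables have many zeros. We recall the construction from \cite{ES}; compare also \cite[Proposition 4.5]{BH}.

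\begin{remi}\label{super}
\emph{(Supernatural sheaves)} Let $K$ be a field, let $0\le t\le d-1$, and let $a_0>\dots>a_{t-1}$ be integers. Put $a_{-1}:=\infty$ and $a_t:=-\infty$. Multiplication of $t$ binary linear forms defines a finite morphism $\pi\colon(\PP^1_K)^t\to\PP^t_K\subseteq\PP^{d-1}_K$ with $\pi^*\cO(1)=\cO(1,\dots,1)$. For $t=0$ it is the inclusion of a point. Choose a finitely generated graded $K[x_1,\dots,x_d]$-module $N$ with
\[ \widetilde N\cong\pi_*\cO(-a_0-1,\dots,-a_{t-1}-1). \]
On $\PP^1_K$, the cohomology of $\cO(n-a-1)$ is non-zero exactly in degree $0$ if $n>a$, exactly in degree $1$ if $n<a$, and in no degree if $n=a$. So the K\"unneth formula gives
\begin{equation}\label{pattern}
d^i_N(n)\ne0\iff 0\le i\le t\ \text{ and }\ a_i<n<a_{i-1}.
\end{equation}
In particular, $d_N\neq0$. \hfill$\bullet$
\end{remi}

\begin{prop}\label{necessary}
Let $K$ be a field and $R:=K[x_1,\dots,x_d]$. If $\MS\subseteq\{0,\dots,d-1\}\times\Z$ contains no quasi-diagonal, then it does not bound cohomology in the class of all pairs $(R,M)\in\D^d$ with this ring $R$.
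\end{prop}

\begin{proof}
Let $k\in\N$. Let $a_0$ be the largest $n<k$ with $(0,n)\in\MS$, let $a_1$ be the largest $n<a_0$ with $(1,n)\in\MS$, and so on. As $\MS$ contains no quasi-diagonal, there is a first index $t\in\{0,\dots,d-1\}$ for which no such $n$ exists. Let $N_k$ be the module attached to $a_0>\dots>a_{t-1}$ in Reminder \ref{super}, and put $M_k:=N_k^{\oplus k}$. By \eqref{pattern} and the choice of $t$ and the $a_i$,
\[ d^i_{M_k}(n)=0\quad\text{for all }(i,n)\in\MS\text{ with } n<k. \]
Hence $h^{(i,n)}:=\sup_k d^i_{M_k}(n)$ is finite for each $(i,n)\in\MS$, and all the $M_k$ satisfy these bounds. But $d_{M_k}$ is a non-zero table all of whose entries are divisible by $k$. So infinitely many different tables occur.
\end{proof}

\begin{thm}\label{main}
Let $\C\subseteq\D^d$ be a class which, for some field $K$, contains all pairs $(K[x_1,\dots,x_d],M)\in\D^d$. For a set $\MS\subseteq\{0,\dots,d-1\}\times\Z$ the following are equivalent:
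\begin{enumerate}
\item[\rm(i)] $\MS$ bounds cohomology in $\C$;
\item[\rm(ii)] $\MS$ contains a quasi-diagonal.
\end{enumerate}
\end{thm}

\begin{proof}
Combine Propositions \ref{sufficient} and \ref{necessary}.
\end{proof}

\begin{rem}
The hypothesis on $\C$ holds for $\D^d$ itself and for every class which is \emph{big} in the sense of \cite[Definition 4.7]{BJL}. So Theorem \ref{main} contains \cite[Theorem 4.9 and Corollary 4.10]{BJL}. The case $n_i=-i$ of Proposition \ref{sufficient} is the diagonal finiteness theorem \cite[Theorem 5.4]{BJL0}, which is thus reproved as well. \hfill$\bullet$
\end{rem}

\end{document}
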